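\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\tr}{\operatorname{trace}}

\begin{document}

\title[Constrained interpolation by least squares]{A least-squares proof
of the constrained Nevanlinna-Pick theorem for matrix-valued functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Ball-Bolotnikov-ter Horst describes, in terms of a family
of matrix kernels, the data which can be interpolated by a contractive
matrix-valued analytic function on the unit disk whose derivative
vanishes at the origin. We give a short self-contained proof based on
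nearest points in Hilbert space. The solution is obtained as an $H^2$
interpolant at least $L^2$ distance from the unit ball of $L^\infty$.
Pre-annihilators, inner-outer factorization and Riesz factorization are
not needed. The same argument covers non-square data and the algebras
$\C+BH^\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $z_1,\dots,z_n$ be distinct points of the open unit disk $\D$ and
let $w_1,\dots,w_n$ be complex numbers. By Pick's theorem \cite{P16},
the unit ball of $H^\infty$ contains a function $s$ with $s(z_j)=w_j$
for all $j$ exactly when the matrix
$[(1-w_i\overline{w}_j)/(1-z_i\overline{z}_j)]$ is
positive-semidefinite. Davidson-Paulsen-Raghupathi-Singh \cite{DPRS}
added the requirement $s'(0)=0$. They obtained a criterion of the same
kind, with a family of scalar kernels in place of the Szeg\H{o} kernel,
and they showed that this family is too small when the values are
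matrices. In the matrix setting the data are
\begin{equation}\label{data}
 {\mathfrak D}\colon\ (z_1,W_1),\dots,(z_n,W_n),\qquad
 W_j\in\C^{k\times k},
\end{equation}
and the problem reads as follows.

\medskip

{\bf MCNP:} {\em Find $S\in(H^\infty)^{k\times k}$ such that
$\|S\|_\infty\le1$, $S'(0)=0$ and}
\begin{equation}\label{int}
 S(z_j)=W_j\quad\text{for}\quad j=1,\dots,n.
\end{equation}

\medskip

Ball-Bolotnikov-ter Horst \cite{BBtH} found a family of kernels which
does suffice. For $1\le\ell\le\ell'\le k$ put
\[
 \G(\ell'\times\ell)=\{(\alpha,\beta)\colon
 \alpha,\beta\in\C^{\ell'\times\ell},\
 \alpha\alpha^*+\beta\beta^*=I_{\ell'},\ \ker\alpha=\{0\}\},
\]
and attach to each such pair the kernel
\begin{equation}\label{kernel}
 K^{\alpha,\beta}(z,w)=(\alpha+w\beta)^*(\alpha+z\beta)
 +\frac{\overline{w}^2z^2}{1-\overline{w}z}\,I_\ell .
\end{equation}
Our purpose is to give a simpler proof of their main theorem
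\cite[Theorem 1.3]{BBtH}.

\begin{theorem}\label{T:1}
The problem {\bf MCNP} is solvable if and only if
\begin{equation}\label{pick}
 \sum_{i,j=1}^n\tr\left[X_jK^{\alpha,\beta}(z_i,z_j)X_i^*
 -W_j^*X_jK^{\alpha,\beta}(z_i,z_j)X_i^*W_i\right]\ge0
\end{equation}
whenever $1\le\ell\le\ell'\le k$, $(\alpha,\beta)\in\G(\ell'\times\ell)$
and $X_1,\dots,X_n\in\C^{k\times\ell}$. Moreover, the inequalities with
$\ell=\ell'=k$ already imply solvability.
\end{theorem}

The statement in \cite{BBtH} assumes that the nodes are nonzero and
does not include the last sentence. Both small improvements come with
the proof below.

Necessity is a routine kernel computation. Sufficiency is proved in
\cite{BBtH} by the duality method of Sarason \cite{Sarason}. One
parametrizes the ideal of solutions of the homogeneous problem and
computes its pre-annihilator in $(L^1)^{k\times k}$. Each element of the
pre-annihilator is then factored, using matrix inner-outer factorization
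and Sarason's matrix version of the Riesz factorization theorem, with
attention to the ranks $\ell$ and $\ell'$ which arise. A density
argument places the factors in the right subspaces, and the Hahn-Banach
theorem produces the interpolant. Davidson-Hamilton \cite{DH} later
treated all unital weak-$*$ closed subalgebras of $H^\infty$. In their
approach the work lies in factoring weak-$*$ continuous functionals on
an ampliation of the algebra, and the kernels are indexed by invariant
subspaces, which must still be identified to arrive at \eqref{kernel}.
A criterion of a different type, in terms of test functions, is given
in \cite{BG}.

Our proof of sufficiency has two steps. First, \eqref{pick} yields, for
each matrix weight $\rho$ bounded above and below, an $H^2$ interpolant
whose norm in $L^2(\rho)$ is at most that of the constant $I_k$
(Proposition \ref{P:weighted}). Second, we take an $H^2$ interpolant $S$
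as close as possible in $L^2$ to the unit ball of $L^\infty$. Its
residual is $S\rho$, for an explicit bounded weight $\rho$ which lives
where the singular values of $S$ exceed $1$. The first step, applied to
$\rho+\varepsilon I_k$, forces $\rho=0$ (Proposition \ref{P:nearest}).
The residual takes the place of the annihilating function in the duality
proof, and the saving is that it comes already factored. The only
factorization left to do is that of a weight bounded above and below,
which takes one orthogonal projection.

Several ingredients are borrowed. The spaces $H^2_{\alpha,\beta}$, their
kernels and the substance of the necessity proof come from
\cite{DPRS,BBtH}. Proposition \ref{P:factor} is an easy case of the
factorization theorem of Wiener-Masani \cite{WM}, proved by the
projection method of Helson-Lowdenslager \cite{HL}, and Proposition
\ref{P:Gamma} is an instance of Douglas's lemma \cite{Douglas}. The
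principle that uniform weighted $L^2$ estimates give a bounded solution
is also known. It underlies the work of Cole-Lewis-Wermer \cite{CLW} on
uniform algebras, and Amar \cite{Amar} and Trent-Wick \cite{TW} obtain
it for corona problems from the minimax theorem. Nearest pairs of points
in two convex sets are a standard tool \cite{CG}. What we add is the
nearest-pair proof of this principle for matrix weights, which we have
not seen elsewhere, and the resulting direct route to the kernels
\eqref{kernel}. All of these ingredients are proved below.

Section \ref{S:T1} contains the complete proof of Theorem \ref{T:1}.
In Section \ref{S:ext} the same argument gives two extensions which were
anticipated in \cite{BBtH}.

\section{Proof of Theorem \ref{T:1}}\label{S:T1}

\subsection{Preliminaries}

Integrals are taken over the unit circle $\T$ with respect to normalized
arc length $m$. Matrices carry the inner product $\tr[XY^*]$, and
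$(L^2)^{k\times\ell}$ carries the inner product
$\langle F,G\rangle=\int\tr[FG^*]\,dm$, with norm $\|\cdot\|_2$. By
$\|F\|_\infty$ we mean the essential supremum of the operator norm of
$F(z)$. Recall that a product of two $H^2$ functions is in $H^1$, and
that an $H^1$ function is the Poisson integral of its boundary values,
so that bounds and identities pass from $\T$ to $\D$.

A {\em weight} is a function $\rho\in(L^\infty)^{k\times k}$ with
positive-semidefinite values. We call it {\em strictly positive} if
$\rho\ge\varepsilon I_k$ a.e.\ for some $\varepsilon>0$. For $L^2$
matrix functions with $k$ columns we write
\[
 \langle F,G\rangle_\rho=\langle F\rho,G\rangle=\int\tr[F\rho G^*]\,dm,
 \qquad \|F\|_\rho^2=\langle F,F\rangle_\rho .
\]

\begin{proposition}\label{P:factor}
A strictly positive weight can be written as $\rho=gg^*$ on $\T$, where
$g$ and $g^{-1}$ belong to $(H^\infty)^{k\times k}$.
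\end{proposition}

\begin{proof}
Let $\rho\ge\varepsilon I_k$. The norms $\|\cdot\|_\rho$ and
$\|\cdot\|_2$ are equivalent, so $I_k+z(H^2)^{k\times k}$ has an element
$q$ of least $\rho$-norm. Then $\langle z^jX,q\rangle_\rho=0$ for all
$j\ge1$ and $X\in\C^{k\times k}$, which says that
$\rho q^*\in(H^2)^{k\times k}$. Hence $q\rho q^*$ has no negative
Fourier coefficients. Being Hermitian, it is a constant matrix $D$, and
\[
 D\ge\varepsilon\int qq^*\,dm\ge\varepsilon\,q(0)q(0)^*=\varepsilon I_k .
\]
The functions $p=D^{-1/2}q$ and $g=\rho p^*$ lie in $(H^2)^{k\times k}$
and satisfy $pg=p\rho p^*=I_k$. Thus $g^{-1}=p$ and $\rho=gg^*$. The
last equality shows that $g$ is bounded, and $p$ is bounded because
$\varepsilon pp^*\le p\rho p^*=I_k$.
\end{proof}

\subsection{The spaces $H^2_{\alpha,\beta}$ and proof of necessity}

For $(\alpha,\beta)\in\G(\ell'\times\ell)$ let $H^2_{\alpha,\beta}$
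consist of the functions
\[
 f=U(\alpha+z\beta)+z^2h,\qquad
 U\in\C^{k\times\ell'},\quad h\in(H^2)^{k\times\ell}.
\]
Since $\alpha\alpha^*+\beta\beta^*=I_{\ell'}$, we have
$\|f\|_2^2=\tr[UU^*]+\|h\|_2^2$. So $(U,h)\mapsto f$ is an isometry, and
$H^2_{\alpha,\beta}$ is a closed subspace of $(H^2)^{k\times\ell}$. For
$X\in\C^{k\times\ell}$ and $w\in\D$, the function
$XK^{\alpha,\beta}(\cdot,w)$ is the image of the pair
$\bigl(X(\alpha+w\beta)^*,\ \overline{w}^2X/(1-\overline{w}z)\bigr)$.
Therefore
\begin{equation}\label{reproduce}
 \langle f,XK^{\alpha,\beta}(\cdot,w)\rangle
 =\tr[U(\alpha+w\beta)X^*]+\tr[w^2h(w)X^*]=\tr[f(w)X^*].
\end{equation}

\begin{proposition}\label{P:Gamma}
Fix $(\alpha,\beta)\in\G(\ell'\times\ell)$. Then \eqref{pick} holds for
all $X_1,\dots,X_n$ if and only if there is a contraction $\Gamma$ on
$H^2_{\alpha,\beta}$ such that
\begin{equation}\label{Gamma}
 (\Gamma f)(z_j)=W_jf(z_j)\quad\text{for}\quad
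 f\in H^2_{\alpha,\beta},\quad j=1,\dots,n.
\end{equation}
\end{proposition}

\begin{proof}
Define $E,E_W\colon H^2_{\alpha,\beta}\to(\C^{k\times\ell})^n$ by
$Ef=(f(z_j))_j$ and $E_Wf=(W_jf(z_j))_j$. Then \eqref{Gamma} says that
$E\Gamma=E_W$, or equivalently $\Gamma^*E^*=E_W^*$. For
$X=(X_1,\dots,X_n)$, formula \eqref{reproduce} gives
\[
 E^*X=\sum_{j=1}^nX_jK^{\alpha,\beta}(\cdot,z_j),\qquad
 E_W^*X=\sum_{j=1}^nW_j^*X_jK^{\alpha,\beta}(\cdot,z_j),
\]
and shows that the sum in \eqref{pick} equals
$\|E^*X\|_2^2-\|E_W^*X\|_2^2$. This is nonnegative if $\Gamma$ exists.
Conversely, if it is nonnegative for all $X$, then $E^*X\mapsto E_W^*X$
is a well-defined contraction on the range of $E^*$. Extend it by zero
on the orthogonal complement and call the result $\Gamma^*$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{T:1}]
A solution $S$ has the form $S(0)+O(z^2)$ at the origin, so
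$\Gamma f=Sf$ maps $H^2_{\alpha,\beta}$ into itself. This operator is a
contraction and satisfies \eqref{Gamma}. Now apply Proposition
\ref{P:Gamma}.
\end{proof}

\subsection{Proof of sufficiency}

We drop the norm constraint and consider
\[
 \cA_{\mathfrak D}=\{F\in(H^2)^{k\times k}\colon F'(0)=0
 \text{ and }F(z_j)=W_j\text{ for }j=1,\dots,n\},
\]
a closed affine subset of $(L^2)^{k\times k}$.

\begin{proposition}\label{P:weighted}
Assume that \eqref{pick} holds for all $(\alpha,\beta)\in\G(k\times k)$
and all $X_1,\dots,X_n\in\C^{k\times k}$. Then for each strictly
positive weight $\rho$ there is an $F\in\cA_{\mathfrak D}$ with
$\|F\|_\rho\le\|I_k\|_\rho$.
\end{proposition}

\begin{proof}
Write $\rho=gg^*$ as in Proposition \ref{P:factor}. Since $g(0)$ is
invertible, the formulas
\[
 N=\bigl(g(0)g(0)^*+g'(0)g'(0)^*\bigr)^{1/2},\qquad
 \alpha=N^{-1}g(0),\qquad \beta=N^{-1}g'(0)
\]
define a pair $(\alpha,\beta)\in\G(k\times k)$, and
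$g=N(\alpha+z\beta)+O(z^2)$ belongs to $H^2_{\alpha,\beta}$. Take
$\Gamma$ from Proposition \ref{P:Gamma} and set
\[
 F=(\Gamma g)\,g^{-1}\in(H^2)^{k\times k}.
\]
By \eqref{Gamma}, $F(z_j)=W_j$. For some constant matrix $U$ we have
\[
 \Gamma g=U(\alpha+z\beta)+O(z^2)=UN^{-1}g+O(z^2),
\]
so $F=UN^{-1}+O(z^2)$ and $F'(0)=0$. Finally,
\[
 \|F\|_\rho=\|Fg\|_2=\|\Gamma g\|_2\le\|g\|_2=\|I_k\|_\rho .\qedhere
\]
\end{proof}

The remaining step has nothing to do with analyticity. Theorem
\ref{T:1} needs only the case $r=k$.

\begin{proposition}\label{P:nearest}
Let $\cA$ be a closed affine subset of $(L^2)^{r\times k}$. Suppose that
for each strictly positive weight $\rho$ there is an $F\in\cA$ with
$\|F\|_\rho\le\|I_k\|_\rho$. Then $\cA$ contains a function $S$ with
$\|S\|_\infty\le1$.
\end{proposition}

\begin{proof}
The hypothesis implies that $\cA$ is nonempty. The set
$\cC=\{T\colon\|T\|_\infty\le1\}$ is closed, bounded and convex in
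$(L^2)^{r\times k}$. Choose $(S,T)\in\cA\times\cC$ minimizing
$\|S-T\|_2$. Such a pair exists: a minimizing sequence is bounded and so
has a weakly convergent subsequence, closed convex sets are weakly
closed, and the norm is weakly lower semicontinuous. Define a weight by
\[
 \rho=\varphi(S^*S),\qquad\text{where}\quad
 \varphi(t)=1-\frac{1}{\max\{1,\sqrt t\,\}} .
\]
It is measurable because $\varphi$ is continuous, and $0\le\rho\le I_k$.

We claim that $T$ may be replaced by $S-S\rho$. At a fixed point of
$\T$, take unitary matrices $P,Q$ such that $P^*SQ$ is diagonal, with
the singular values $s_i$ of $S$ as its diagonal entries. Then
$P^*(S\rho)Q$ is diagonal with entries $\max\{s_i-1,0\}$. Hence
$S-S\rho$ has singular values $\min\{s_i,1\}$ and is a contraction.
Since the diagonal entries of $P^*TQ$ have modulus at most $1$,
\[
 \tr[(S-T)(S-T)^*]\ge\sum_i\max\{s_i-1,0\}^2=\tr[(S\rho)(S\rho)^*].
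\]
Integrating, we see that $(S,S-S\rho)$ is also a minimizing pair, as
claimed.

In particular $S$ is the point of $\cA$ nearest to $S-S\rho$. So for
every $F\in\cA$ we have
$\langle S,F-S\rangle_\rho=\langle S\rho,F-S\rangle=0$, and hence
$\|S\|_\rho\le\|F\|_\rho$. Taking for $F$ the function which the
hypothesis provides for the weight $\rho+\varepsilon I_k$, we get
\[
 \|S\|_\rho^2\le\|F\|_\rho^2\le\|F\|_{\rho+\varepsilon I_k}^2
 \le\|I_k\|_\rho^2+k\varepsilon .
\]
As $\varepsilon>0$ is arbitrary,
\[
 0\ge\|S\|_\rho^2-\|I_k\|_\rho^2=\int\tr[(S^*S-I_k)\rho]\,dm
 =\int\sum_{i\colon s_i>1}(s_i^2-1)\Bigl(1-\frac1{s_i}\Bigr)\,dm .
\]
Each term of the last sum is positive, so the sum is empty almost
everywhere. This means that $\|S\|_\infty\le1$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{T:1}]
Assume \eqref{pick} for $\ell=\ell'=k$. By Propositions
\ref{P:weighted} and \ref{P:nearest}, some $S\in\cA_{\mathfrak D}$ has
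contractive boundary values. Being their Poisson integral, $S$ is
contractive on $\D$, and so it solves {\bf MCNP}.
\end{proof}

\section{More general algebras and the non-square case}\label{S:ext}

The authors of \cite{BBtH} expected their theorem to extend to
$\C+BH^\infty$, with $B$ a finite Blaschke product, and to non-square
data. For these algebras the scalar case is due to Raghupathi
\cite{Raghu}, and a criterion for square data in terms of invariant
subspaces is contained in \cite{DH}. The proof above gives both
extensions at once.

Let $B$ be a nonconstant inner function. Denote by $\G_B$ the set of
$v\in(H^2\ominus BH^2)^{k\times k}$ with $\int vv^*\,dm=I_k$, and for
$v\in\G_B$ put
\[
 K^v(z,w)=v(w)^*v(z)+\frac{\overline{B(w)}B(z)}{1-\overline{w}z}\,I_k .
\]
For $B(z)=z^2$ and $v(z)=\alpha+z\beta$ this is the kernel
\eqref{kernel}.

\begin{theorem}\label{T:2}
Let $W_1,\dots,W_n\in\C^{r\times k}$. There is an
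$S\in(\C+BH^\infty)^{r\times k}$ satisfying $\|S\|_\infty\le1$ and
\eqref{int} if and only if \eqref{pick}, with $K^v$ in place of
$K^{\alpha,\beta}$, holds for all $v\in\G_B$ and all
$X_1,\dots,X_n\in\C^{r\times k}$.
\end{theorem}

\begin{proof}
For $v\in\G_B$ and $d\in\{k,r\}$ let
$\cH_d=\C^{d\times k}v+B(H^2)^{d\times k}$. We have
$\|Uv+Bh\|_2^2=\tr[UU^*]+\|h\|_2^2$, so \eqref{reproduce} holds in
$\cH_d$ with the kernel $K^v$. Repeat the proof of Proposition
\ref{P:Gamma} with $E$ defined on $\cH_r$ and $E_W$ on $\cH_k$. It shows
that the inequalities for $K^v$ hold exactly when some contraction
$\Gamma\colon\cH_k\to\cH_r$ satisfies $(\Gamma f)(z_j)=W_jf(z_j)$ for
all $f$ and $j$. Multiplication by a solution is such a contraction,
which proves necessity.

For sufficiency let $\cA$ be the closed affine set of functions in
$(\C+BH^2)^{r\times k}$ which satisfy \eqref{int}. Given a strictly
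positive weight, factor it as $\rho=gg^*$ by Proposition
\ref{P:factor}, and write $g=g_0+Bg_1$ with
$g_0\in(H^2\ominus BH^2)^{k\times k}$ and $g_1\in(H^2)^{k\times k}$. If
$xg_0=0$ for a constant row vector $x$, then $\overline{B}x=xg_1g^{-1}$
has entries in $H^2$, and so $x=0$ because $B$ is nonconstant. Hence
$N=(\int g_0g_0^*\,dm)^{1/2}$ is invertible and $v=N^{-1}g_0$ belongs to
$\G_B$. For this $v$ we have $g\in\cH_k$ and
$\cH_r=\C^{r\times k}g+B(H^2)^{r\times k}$. It follows that
$F=(\Gamma g)g^{-1}$ lies in $\cA$, and
$\|F\|_\rho=\|\Gamma g\|_2\le\|I_k\|_\rho$. Proposition \ref{P:nearest}
now gives $S=S_0+Bh\in\cA$, with $S_0$ constant and $\|S\|_\infty\le1$.
Since $|B|=1$ a.e.\ on $\T$, the function $h$ is bounded, and so
$S\in(\C+BH^\infty)^{r\times k}$.
\end{proof}

\end{document}
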